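\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[square,numbers]{natbib}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bM{\mathbf{M}}
\def\F{\mathcal{F}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Stationarity and ergodicity of observation-driven models in random environments without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study discrete-valued observation-driven time series with a real latent state and stationary ergodic exogenous covariates. The existing general theory of these models requires the latent recursion to be contractive. We remove this requirement. Under smoothness, drift and topological irreducibility conditions, the long-run behavior is governed by the Lyapunov exponents of the stationary solutions. If one exponent is negative, the stationary solution is unique and attracts every initial value. If all exponents are positive, there can be infinitely many stationary solutions, but exactly one is absolutely continuous. This solution is ergodic and attracts every initial density in total variation. For the Poisson GLARMA model of Davis, Dunsmuir and Streett with Pearson residuals, we also settle the case of a zero exponent. This gives an ergodic theorem for that model for every positive feedback coefficient and every bounded covariate effect.
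\end{abstract}

\section{Introduction}

Observation-driven models are a standard tool for counts and other discrete time series. The observation $Y_t$ is drawn from a distribution $p(\cdot\vert\lambda_t)$, and the latent state is then updated by a rule $\lambda_{t+1}=f(\lambda_t,Y_t,X_t)$, where $X$ is a covariate process. Asymptotic inference starts from two questions. Does the model single out a stationary and ergodic process? Does a series with an arbitrary starting value behave like that process? Both are hard for discrete observations. Given the covariates and the starting value, the state can only visit countably many points. The theory of $\phi$-irreducible chains is thus unavailable, and so are its extensions to random environments \citep{Tr,Haf}.

The known general answers rely on some form of contraction of $s\mapsto f(s,y,x)$. See \citep{FRT,Neu,DDM,DL,DN,SDR,ALL} for the basic theory and \citep{DT} for covariates. Doukhan, Neumann and Truquet \citep{DNT} allow a Lipschitz constant $\kappa(x)$ that depends on the covariate, provided that $\E\log\kappa(X_0)<0$. The related theory of iterated function systems with place-dependent probabilities assumes contraction on average at every point, from \citep{BDEG,Elton} to the recent paper \citep{OS}.

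This excludes one of the most used count models. In the Poisson GLARMA model with Pearson residuals \citep{DDS,DS}, $Y_t$ has conditional mean $e^{\lambda_t}$ and
\begin{equation}\label{glarma}
\lambda_{t+1}=m(X_t)+b\,\frac{Y_t-e^{\lambda_t}}{e^{\lambda_t/2}}.
\end{equation}
The derivative of this recursion is unbounded for every $b\neq0$. When the counts are large, the recursion expands along typical paths. For constant $m$, Davis, Dunsmuir and Streett \citep{DDS} proved that a stationary distribution exists. They obtained uniqueness and convergence only when the denominator is replaced by $e^{\lambda_t}$, which creates an atom.

The aim of this paper is an ergodic theory that does not assume contraction. Theorem \ref{main} treats smooth models with a real state in an arbitrary stationary ergodic environment. It shows that, unless some solution has Lyapunov exponent exactly zero, the model has a distinguished ergodic solution which describes the series for almost every starting value. There are two regimes. In the stable one, this solution is the only one. In the unstable one, nearby paths separate exponentially fast and the state cannot be recovered from the observed past, but the distribution of the state still forgets its initial density. To our knowledge, the theorem is new even without covariates. Theorem \ref{thglarma} removes the exception at exponent zero for (\ref{glarma}), and so covers every $b>0$.

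Several ideas come from earlier work. The exponent appears in the literature on invertibility \citep{Sor,BGKW}, where it is computed along a given stationary solution. Our treatment of negative exponents is a local version of the asymptotic couplings in \citep{Elton,HMS,DN}. For positive exponents we adapt hyperbolic times and Lebesgue density arguments from smooth dynamics \citep{Kel,ABV,AS}. For random maps with constant probabilities, it is known in some cases that a zero exponent keeps two paths close most of the time \citep{HK}. We exploit the same phenomenon for (\ref{glarma}), by a different argument since no mixing is available a priori.

Section \ref{S1} states the general result, and Section \ref{S2} proves it. Section \ref{S3} treats the GLARMA model, a threshold Poisson autoregression with no condition on its lower regime, and an example with infinitely many solutions.

\section{General result}\label{S1}

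Let $E$ be a countable set and $\mathcal X$ a Polish space. The covariate process $X=(X_t)_{t\in\Z}$ is stationary and ergodic. We realize it as the coordinate process on $\Omega=\mathcal X^{\Z}$, with law $\P$ and shift $\theta$. Given probabilities $p(y\vert s)>0$ for $y\in E$, $s\in\R$, and a measurable map $f:\R\times E\times\mathcal X\to\R$, the model is
\begin{equation}\label{dynamic}
\P\left(Y_t=y\vert X,\lambda_t,Y_{t-1},\lambda_{t-1},\ldots\right)=p(y\vert\lambda_t),\qquad \lambda_{t+1}=f(\lambda_t,Y_t,X_t).
\end{equation}
Set $P_xh(s)=\sum_yp(y\vert s)h(f(s,y,x))$ and $P_n^\omega=P_{\omega_0}\cdots P_{\omega_{n-1}}$. We write $\bP_\nu^\omega$ for the law of $(\lambda_t,Y_t)_{t\geq0}$ in the environment $\omega$ when $\lambda_0\sim\nu$, and $\bP_s^\omega$ when $\lambda_0=s$. Finally, set $D(s,y,x)=\vert\partial_sf(s,y,x)\vert$. The assumptions are as follows.

\begin{description}
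\item[A1] In the variable $s$, $p$ is $C^1$ and $f$ is $C^2$. There is a measurable function $K:\R\times E\times\mathcal X\to[1,\infty]$, continuous in $s$ and finite for almost every $s$, with the following property. If $K=K(s,y,x)$ is finite, then $1/K\leq D(s,y,x)\leq K$, and for $\vert s'-s\vert\leq1/K$,
$$D(s',y,x)>0,\qquad \vert\partial_s\log p(y\vert s')\vert+\vert\partial_s\log D(s',y,x)\vert\leq K.$$

\item[A2] There are a continuous $V:\R\to\R_+$ with $V(s)\to\infty$ as $\vert s\vert\to\infty$, and measurable $\gamma,\delta:\mathcal X\to\R_+$, such that $P_xV\leq\gamma(x)V+\delta(x)$ for all $x$. Moreover $\E\log^+\gamma(X_0)$ and $\E\log^+\delta(X_0)$ are finite and $\E\log\gamma(X_0)<0$.

\item[A3] If $\lambda_0$ is uniform on $[0,1]$ and independent of $X$, the variables $\log K(\lambda_t,Y_t,X_t)$, $t\geq0$, are uniformly integrable.

\item[A4] There is a nonempty open interval $J_0$ such that, for every nonempty open interval $J\subset J_0$, every compact set $C$ and almost every $\omega$, we have $\inf_{s\in C}\bP_s^\omega(\lambda_n\in J)>0$ for all large $n$.
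\end{description}

We write $D_t$ and $K_t$ for the values of $D$ and $K$ at $(\lambda_t,Y_t,X_t)$. A \emph{solution} is a stationary process $((Y_t,\lambda_t,X_t))_{t\in\Z}$ satisfying (\ref{dynamic}), and we identify solutions with the same law. A solution is determined by the conditional law $\pi^\omega$ of $\lambda_0$ given $X=\omega$, which satisfies $\pi^\omega P_{\omega_0}=\pi^{\theta\omega}$. It is \emph{absolutely continuous} if $\pi^\omega$ has a Lebesgue density for almost every $\omega$, and \emph{regular} if $\E\log K_0<\infty$. The \emph{exponent} of a regular ergodic solution is
$$\chi=\E\log D_0.$$

A \emph{test function} is a bounded measurable function $g$ on $\R\times E^{k+1}\times\Omega$, for some $k\geq0$, that is continuous in its first argument. Put $g_t=g(\lambda_t,Y_t,\ldots,Y_{t+k},\theta^tX)$. Given a solution, let $\overline g$ be the mean of $g_0$ under it. We are interested in the property that the series started from $\lambda_0=s$ satisfies
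\begin{equation}\label{lln}
\frac1n\sum_{t=0}^{n-1}g_t\longrightarrow\overline g\quad\mbox{in probability.}
\end{equation}
Following the usage in dynamics, we call the solution \emph{physical} if, for every test function, (\ref{lln}) holds for Lebesgue-almost every $s$. At most one solution is physical. Below, $\mathcal W_1$ is the Wasserstein distance for the metric $\vert s-s'\vert\wedge1$.

\begin{theo}\label{main}
Under {\bf A1-A4}, regular ergodic solutions exist, and the following holds.
\begin{enumerate}
\item Suppose that one of them has a negative exponent. Then it is the only solution, and (\ref{lln}) holds for every $s$. For almost every $\omega$ and every initial law $\nu$,
\begin{equation}\label{conv1}
\mathcal W_1\left(\nu P_n^\omega,\pi^{\theta^n\omega}\right)+d_{TV}\left(\bP_\nu^\omega((Y_t)_{t\geq n}\in\cdot),\bP_{\pi^\omega}^\omega((Y_t)_{t\geq n}\in\cdot)\right)\longrightarrow0.
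\end{equation}
\item Suppose that all of them have positive exponents. Then exactly one solution is absolutely continuous. It is regular, ergodic and physical. For almost every $\omega$ and every absolutely continuous initial law $\nu$,
\begin{equation}\label{conv2}
d_{TV}\left(\nu P_n^\omega,\pi^{\theta^n\omega}\right)\longrightarrow0.
\end{equation}
Under this solution, the conditional law of $\lambda_0$ given $X$ and $(Y_t)_{t<0}$ has a density.
\end{enumerate}
In particular, if no regular ergodic solution has exponent zero, the model has an ergodic physical solution.
\end{theo}

\paragraph{Discussion of the assumptions}
\begin{enumerate}
\item No Lipschitz constant is involved. The derivative of $f$ may be unbounded and may vanish, subject to the logarithmic moment condition {\bf A3}. Thresholds in $y$ and $x$ are allowed. Other state intervals are reduced to $\R$ by a change of variable.
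\item {\bf A2} is the drift condition of \citep{DNT}, with a continuous $V$. {\bf A4} is a purely topological condition. Since $s\mapsto\bP_s^\omega(\lambda_n\in J)$ is lower semicontinuous, it is enough to find, for each $s\in C$, one sequence of $n$ observations that leads from $s$ into $J$. The theorem of \citep{DNT} needs neither {\bf A4} nor smoothness and allows vector states, so it is not a special case of Theorem \ref{main}.
\item Absolute continuity cannot be dropped from the second part, as Section \ref{counter} shows. The case of a zero exponent is not settled here in general. We settle it for the GLARMA model in Section \ref{secglarma}.
\end{enumerate}

\paragraph{Note.} In both cases the observations are absolutely regular conditionally on $X$. Indeed, given $X=\omega$ and $(Y_t)_{t<0}$, the future has law $\bP_\nu^\omega$, where $\nu$ is the conditional law of $\lambda_0$, and (\ref{conv1}) or (\ref{conv2}) applies to this $\nu$. The last assertion of the second part shows that the unstable solution is not invertible.

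\section{Proof of the main result}\label{S2}

\subsection{Notation and proof strategy}

Set $D_{j,k}=D_j\cdots D_{k-1}$, with $D_{j,j}=1$, and
$$B_n=\sum_{k=0}^{n-1}K_kD_{0,k},\qquad R_n=\frac{B_n}{D_{0,n}}=\sum_{k=0}^{n-1}\frac{K_k}{D_{k,n}}.$$
The first $n$ steps of the recursion are almost linear on a neighborhood of $\lambda_0$ of size about $1/B_n$, and the image of this neighborhood has size about $1/R_n$. If the exponent is negative, $B_n$ stays bounded and nearby paths can be coupled forever. If the exponents are positive, $R_n$ is bounded a positive fraction of the time. At such times a tiny interval of initial values is spread evenly over an interval of fixed size. This produces a stationary density and a zero-one law. In both cases {\bf A2} and {\bf A4} make the local information global.

We identify a solution with the measure $\Pi(d\omega,ds)=\P(d\omega)\pi^\omega(ds)$. Solutions then correspond to the probability measures with first marginal $\P$ that are invariant for the Markov chain $(\theta^tX,\lambda_t)$. Since $\P$ is ergodic, the ergodic decomposition writes every solution as a mixture of ergodic solutions. We write $\vert A\vert$ for the Lebesgue measure of $A$, and $\F_k$ for the $\sigma$-field generated by $X$, the states up to time $k$ and the observations before time $k$.

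\subsection{Three lemmas}

By {\bf A2}, the series $U(\omega)=\sum_{i\geq1}\gamma(\omega_{-1})\cdots\gamma(\omega_{-i+1})\delta(\omega_{-i})$ converges almost surely, and $\gamma(\omega_k)\cdots\gamma(\omega_{n-1})\to0$ almost surely for each $k$; see \citep{Brandt}. Iterating the drift inequality gives
\begin{equation}\label{drift}
\bE_\nu^\omega\left[V(\lambda_n)\vert\F_k\right]\leq\gamma(\omega_k)\cdots\gamma(\omega_{n-1})V(\lambda_k)+U(\theta^n\omega).
\end{equation}
Call a function on $\Omega\times\R$ \emph{admissible} if it is bounded, measurable, and continuous in $s$.

\begin{lem}\label{limits}
Let $\lambda_0$ be bounded and independent of $X$, and let $\Pi_N$ be the average of the laws of $(\theta^nX,\lambda_n)$, $0\leq n<N$. The sequence $(\Pi_N)$ is tight. Each limit point is a solution, and integrals of admissible functions converge along the corresponding subsequence. If the solution is unique, it is ergodic and (\ref{lln}) holds for every $s$.
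\end{lem}

\paragraph{Proof of Lemma \ref{limits}}
Tightness follows from (\ref{drift}). Let $h$ be admissible. By Lusin's theorem for $\omega\mapsto h(\omega,\cdot)\in C(\R)$ and Tietze's theorem, $h$ agrees with a continuous function with the same bound, except for $\omega$ in a set of arbitrarily small probability. All the $\Pi_N$ have first marginal $\P$, so weak convergence implies convergence of the integrals of $h$. By Scheff\'e's lemma, the kernel of $(\theta^tX,\lambda_t)$ preserves admissibility. Limit points are therefore invariant.

If $\Pi$ is the only solution, it is ergodic and $\Pi_N\to\Pi$. The function $h_\ell(\omega,s)=\bE_s^\omega\vert\ell^{-1}\sum_{t<\ell}g_t-\overline g\vert$ is admissible, so
$$\limsup_N\E\Big\vert\frac1N\sum_{t<N}g_t-\overline g\Big\vert\leq\lim_N\int h_\ell\,d\Pi_N=\int h_\ell\,d\Pi.$$
The right side tends to $0$ as $\ell\to\infty$ by the ergodic theorem. $\square$

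\begin{lem}\label{meet}
Let $J\subset J_0$ be a nonempty open interval and let $G\subset\Omega$ have positive probability. For almost every $\omega$ the following holds. Let $(\lambda_n,Y_n)$ and $(\lambda'_n,Y'_n)$ be independent chains in the environment $\omega$, with arbitrary initial laws and joint law $\overline\bP$, and put
$$H_n=\left\{\theta^n\omega\in G,\ \lambda_n\in J,\ \lambda'_n\in J\right\}.$$
Then $\limsup_n\overline\bP(\Gamma\cap H_n)>0$ for every event $\Gamma$ with $\overline\bP(\Gamma)>0$. In particular, almost surely some $H_n$ occurs.
\end{lem}

\paragraph{Proof of Lemma \ref{meet}}
Choose $M$ with $\P(U>M)<\P(G)/2$, and let $C=\{V\leq8(M+1)\}$. By {\bf A4} there are an integer $\ell$ and $c>0$ such that
$$G'=\Big\{\omega:\ U(\omega)\leq M,\ \theta^\ell\omega\in G,\ \inf_{s\in C}\bP_s^\omega(\lambda_\ell\in J)\geq c\Big\}$$
has positive probability. For almost every $\omega$, we have $\theta^n\omega\in G'$ along an infinite sequence $(n_i)$. Fix $k$, and let $\overline\F_k$ be the joint past at time $k$. By (\ref{drift}) and Markov's inequality, $\overline\bP(\lambda_{n_i},\lambda'_{n_i}\in C\vert\overline\F_k)\geq3/4$ for all large $i$. Fatou's lemma gives
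$$\liminf_i\overline\bP(\Gamma\cap H_{n_i+\ell})\geq\tfrac34c^2\,\overline\bP(\Gamma),\qquad\Gamma\in\overline\F_k.$$
This extends to all events by approximation. For the last claim, take $\Gamma=\bigcap_nH_n^c$. $\square$
\bigskip

Lemma \ref{meet} also shows that $\P(\lambda_0\in J_0)>0$ under every solution.

Now fix $\omega$. For a word $u=(y_0,\ldots,y_{n-1})$, let $f_u(s)$ be the state at time $n$ when $\lambda_0=s$ and the observations are $u$. Let $p_u(s)$ be the probability of $u$ under $\bP_s^\omega$. The quantities $D_{0,n}=\vert f_u'(s)\vert$, $B_n$ and $R_n$ are functions of $(s,u)$.

\begin{lem}\label{dist}
If $B_n=B_n(s,u)$ is finite and $\vert s'-s\vert\leq r\leq1/(eB_n)$, then $f_u'(s')\neq0$ and
$$\Big\vert\log\Big\vert\frac{f_u'(s')}{f_u'(s)}\Big\vert\Big\vert+\Big\vert\log\frac{p_u(s')}{p_u(s)}\Big\vert\leq erB_n\leq1.$$
\end{lem}

\paragraph{Proof of Lemma \ref{dist}}
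Suppose that the bound $erB_k$ holds on $[s-r,s+r]$ for the first $k<n$ letters of $u$. By the mean value theorem, the states at time $k$ issued from $s$ and $s'$ differ by at most $erD_{0,k}\leq1/K_k$. By {\bf A1}, the next letter adds at most $erK_kD_{0,k}$ to the left side. The lemma follows by induction. $\square$
\bigskip

Let $\bM$ be the measure $ds\,\bP_s^\omega(d\mathbf y)$ on $\R\times E^{\N}$. Fix $L\geq1$ and an open interval $J$ with $\vert J\vert\leq1/(e^2L)$. A \emph{branch} of order $n\geq1$ is a set
$$\beta=I\times\{\mathbf y:(y_0,\ldots,y_{n-1})=u\},$$
where $I$ is a component of $f_u^{-1}(J)$ containing a point $s$ with $R_n(s,u)\leq L$. Branches of the same order are disjoint, and they cover $\{\lambda_n\in J,R_n\leq L\}$.

By Lemma \ref{dist}, $f_u$ is a diffeomorphism on $[s-r,s+r]$ for $r=1/(eB_n)\leq1$. The image contains all points within distance $1/(e^2R_n)\geq\vert J\vert$ of $f_u(s)$. Hence $I\subset[s-r,s+r]$ and $f_u$ maps $I$ onto $J$. Both $\vert f_u'\vert$ and $p_u/\vert f_u'\vert$ vary on $I$ by a factor at most $e^2$. It follows that $\vert I\vert\leq e^2\vert J\vert/D_{0,n}$ at every point of $\beta$, and that
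\begin{equation}\label{branch}
e^{-2}\frac{\vert A\vert}{\vert J\vert}\leq\bM(\lambda_n\in A\vert\beta)\leq e^2\frac{\vert A\vert}{\vert J\vert}\qquad\mbox{for all Borel }A\subset J.
\end{equation}

\subsection{Negative exponent}

\begin{prop}\label{neg}
If a regular ergodic solution has $\chi<0$, then (\ref{conv1}) holds and the solution is unique.
\end{prop}

\paragraph{Proof of Proposition \ref{neg}}
Under the solution, $k^{-1}\log K_k\to0$ and $k^{-1}\log D_{0,k}\to\chi$, so $B_\infty<\infty$ almost surely. Fix $\epsilon\in(0,1)$. There are $L$ and an open interval $J\subset J_0$ with $\vert J\vert\leq\epsilon/(eL)$ such that
$$\Pi\left\{(\omega,s):\ s\in J,\ \bP_s^\omega(B_\infty\leq L)\geq1-\epsilon\right\}>0.$$
Let $G$ be the set of $\omega$ for which $\pi^\omega$ charges the section of this set. For $\omega\in G$, pick a point $s$ of the section.

By Lemma \ref{dist}, for every $s'\in J$ the law of the observations under $\bP_{s'}^\omega$ dominates $e^{-\epsilon}\bP_s^\omega(\cdot\cap\{B_\infty\leq L\})$. This is clear on cylinders, and it extends to all events. The dominated measure has mass at least $1-2\epsilon$. On the sequences that carry it, the states issued from $s$ and $s'$ differ by at most $e\vert J\vert D_{0,n}$, which tends to $0$. So two chains started in $J$ can be coupled in such a way that, with probability at least $1-2\epsilon$, their observations are identical and the difference of their states tends to $0$.

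Start two chains from arbitrary points. Run them independently until the first event $H_n$ of Lemma \ref{meet}, and then use this coupling. Letting $\epsilon\to0$ along a sequence gives (\ref{conv1}) with two Dirac masses in place of $\nu$ and $\pi^\omega$, outside a null set of $\omega$ that does not depend on them. Integration gives (\ref{conv1}). If $\widetilde\pi$ is another solution, the stationary sequence $\mathcal W_1(\widetilde\pi^{\theta^n\omega},\pi^{\theta^n\omega})$ tends to $0$, so it vanishes. $\square$

\subsection{Construction of an absolutely continuous solution}

\begin{prop}\label{exist}
Regular ergodic solutions exist. If all of them have positive exponents, there is a regular absolutely continuous solution.
\end{prop}

\paragraph{Proof of Proposition \ref{exist}}
Start the chain from the uniform law $\nu_0$ on $[0,1]$. Let $\Pi_N\to\Pi$ along a subsequence, to which we restrict from now on. The conditional means, given $(X,\lambda_0)$, of truncations of $\log K_0$ and $\log D_0$ are admissible, and $\vert\log D\vert\leq\log K$. By Lemma \ref{limits} and {\bf A3}, $\Pi$ is regular and
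$$\frac1N\sum_{n<N}\E\log D_n\longrightarrow\overline\chi:=\E_\Pi\log D_0.$$
Almost all ergodic components of $\Pi$ are regular, which proves the first claim. Under the hypothesis of the second claim, $\overline\chi>0$.

We have $R_1=K_0/D_0$ and $R_{n+1}=(R_n+K_n)/D_n$, so $R_n\geq1$ for $n\geq1$. Taking logarithms and summing, we obtain for every $L\geq1$
\begin{align*}
\sum_{n<N}\log D_n&=\log K_0+\sum_{n=1}^{N-1}\log(1+K_n/R_n)-\log R_N\\
&\leq\log K_0+\sum_{n=1}^{N-1}\left[\log(1+K_n/L)+\log(1+K_n)\1_{\{R_n\leq L\}}\right].
\end{align*}
By {\bf A3} we can fix $L$ with $\sup_n\E\log(1+K_n/L)\leq\overline\chi/2$. The terms with an indicator must then contribute at least $\overline\chi/2$ on average. Using {\bf A3} again, there is $c>0$ such that $N^{-1}\sum_{1\leq n<N}\P(R_n\leq L)\geq c$ for large $N$.

Let $\vert J\vert=1/(e^2L)$ and $A\subset J$. A branch through a point with $s\in[0,1]$ and $R_n\leq L$ has $I\subset[-1,2]$. The total $\bM$-measure of such branches is at most $3$, so (\ref{branch}) yields
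$$\bP_{\nu_0}^\omega(\lambda_n\in A,R_n\leq L)\leq3e^4L\vert A\vert.$$
By additivity this holds for every Borel set $A$. Thus $\Pi_N$ dominates a measure of mass at least $c$ that is bounded by $3e^4L\,\P\otimes\mathrm{Leb}$. By tightness, so does $\Pi$. The absolutely continuous part $\Pi_a$ of $\Pi$ with respect to $\P\otimes\mathrm{Leb}$ is therefore nonzero.

By {\bf A1}, $\partial_sf\neq0$ for almost every $s$, so each $P_x$ preserves absolute continuity. The image of $\Pi_a$ after one step is then absolutely continuous and bounded by $\Pi$, hence bounded by $\Pi_a$. It has the same mass, so $\Pi_a$ is invariant. Its first marginal is $\theta$-invariant and bounded by $\P$, hence a multiple of $\P$. After normalization, $\Pi_a$ is the required solution. $\square$

\subsection{Convergence to the absolutely continuous solution}

\begin{prop}\label{exact}
Consider a regular absolutely continuous solution whose ergodic components almost all have positive exponents. For almost every $\omega$, the tail $\sigma$-field of $(\lambda_t,Y_t)_{t\geq0}$ is trivial under $\bP^\omega_{\pi^\omega}$, and (\ref{conv2}) holds. Moreover, $\lambda_0$ has a conditional density given $X$ and $(Y_t)_{t<0}$.
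\end{prop}

\paragraph{Proof of Proposition \ref{exact}}
Let $\rho^\omega$ be the density of $\pi^\omega$, and let $Q^\omega$ be the law of the solution given $X=\omega$. For fixed $\omega$ we write $\rho=\rho^\omega$. The law of $(\lambda_0,(Y_t)_{t\geq0})$ under $Q^\omega$ is then $\rho(s)\bM$. By the ergodic theorem, $D_{0,n}$ grows exponentially fast, and the stationary sequence
$$R_n^*=\sum_{k=-\infty}^{n-1}\frac{K_k}{D_{k,n}}\geq R_n$$
is almost surely finite.

\medskip\noindent\emph{Step 1: a density property.}
Fix $L$ and $J$ as in the definition of branches. Let $\mathcal B_n$ be the family of branches of order $n$ with $\vert I\vert\leq1/n$. Since $\vert I\vert\leq e^2\vert J\vert/D_{0,n}$, for almost every $\omega$ we have
\begin{equation}\label{cover}
Q^\omega\Big(\{\lambda_n\in J,R_n^*\leq L\}\setminus\bigcup_{\beta\in\mathcal B_n}\beta\Big)\longrightarrow0.
\end{equation}
Write $\varphi_\beta$ for the $\bM$-average of a function $\varphi$ over $\beta$. For every $\varphi\in L^1(\bM)$,
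\begin{equation}\label{density}
\sum_{\beta\in\mathcal B_n}\int_\beta\vert\varphi-\varphi_\beta\vert\,d\bM\longrightarrow0.
\end{equation}
Indeed, this follows from uniform continuity when $\varphi$ is a compactly supported continuous function of $s$ times the indicator of a cylinder. Such functions span a dense subspace, and the left side of (\ref{density}) is a seminorm bounded by $2\Vert\varphi\Vert_1$.

\medskip\noindent\emph{Step 2: choice of a branch.}
Choose $L$ and $J\subset J_0$ with $\vert J\vert\leq1/(e^2L)$ and $\P(\lambda_0\in J,R_0^*\leq L)>0$. Then choose $c>0$ and a set $G$ of positive probability such that
$$Q^\omega(\lambda_0\in J,R_0^*\leq L)\geq c\qquad\mbox{for }\omega\in G.$$
By Egorov's theorem we may also assume that the densities $\rho^\omega$, $\omega\in G$, are uniformly integrable. Fix a typical $\omega$ and a tail event $\Gamma$. In Steps 2 to 4, $n$ tends to infinity through the times with $\theta^n\omega\in G$.

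By (\ref{cover}), $\sum_{\beta\in\mathcal B_n}\int_\beta\rho\,d\bM\geq c/2$ for large $n$. Apply (\ref{density}) to $\rho$ and to $\rho\1_\Gamma$. We find $\eta_n\to0$ and branches $\beta=\beta_n\in\mathcal B_n$ with $\rho_\beta>0$ such that
$$\int_\beta\left(\vert\rho-\rho_\beta\vert+\vert\rho\1_\Gamma-(\rho\1_\Gamma)_\beta\vert\right)d\bM\leq\eta_n\rho_\beta\bM(\beta).$$
Put $c_n=(\rho\1_\Gamma)_\beta/\rho_\beta\in[0,1]$. The integrand is at least $\rho_\beta\vert\1_\Gamma-c_n\vert$, and it is at least $\rho_\beta$ where $\rho=0$. Hence
\begin{equation}\label{flat}
\bM(\rho=0\vert\beta_n)\leq\eta_n,\qquad\int\vert\1_\Gamma-c_n\vert\,d\bM(\cdot\vert\beta_n)\leq\eta_n.
\end{equation}

\medskip\noindent\emph{Step 3: positivity.}
Let $Z(\omega)=\{s\in J:\rho^\omega(s)=0\}$. Since $Q^\omega(\lambda_n\in Z(\theta^n\omega))=0$, we have $\rho=0$ $\bM$-almost everywhere on $\{\lambda_n\in Z(\theta^n\omega)\}$. By (\ref{branch}) and (\ref{flat}), $\vert Z(\theta^n\omega)\vert\leq e^2\vert J\vert\eta_n\to0$. The ergodic theorem then forces $\vert Z(\omega)\vert=0$ for almost every $\omega\in G$.

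\medskip\noindent\emph{Step 4: the zero-one law.}
Let $h_n(s)$ be the probability of $\Gamma$ when the chain starts from $s$ at time $n$. The branch $\beta_n$ depends only on $(\lambda_0,Y_0,\ldots,Y_{n-1})$, and the conditional probability of $\Gamma$ given these variables is $h_n(\lambda_n)$. By Jensen's inequality, (\ref{flat}) and (\ref{branch}),
$$\int_J\vert h_n(s)-c_n\vert\,ds\leq e^2\vert J\vert\eta_n\longrightarrow0.$$
By uniform integrability, this integral also tends to $0$ with the weight $\rho^{\theta^n\omega}$. Martingale convergence gives $h_n(\lambda_n)\to\1_\Gamma$ in $L^1(Q^\omega)$. Therefore
$$\int\vert\1_\Gamma-c_n\vert\1_{\{\lambda_n\in J\}}\,dQ^\omega\longrightarrow0.$$
Take two independent chains with law $Q^\omega$, and let $\Gamma^*$ be the event that exactly one of them is in $\Gamma$. The last display gives $\overline\bP(\Gamma^*\cap H_n)\to0$. By Lemma \ref{meet}, $\Gamma^*$ is null, so $Q^\omega(\Gamma)\in\{0,1\}$. The exceptional set of environments does not depend on $\Gamma$.

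\medskip\noindent\emph{Step 5: proof of (\ref{conv2}).}
If $\nu=\psi\pi^\omega$, the density of $\nu P_n^\omega$ with respect to $\pi^{\theta^n\omega}$, evaluated at $\lambda_n$, is the conditional mean of $\psi(\lambda_0)$ given $(\lambda_t,Y_t)_{t\geq n}$. By Step 4 and reverse martingale convergence, it tends to $1$ in $L^1(Q^\omega)$. So (\ref{conv2}) holds for $\nu\ll\pi^\omega$.

Now let $\nu$ be any absolutely continuous law. By Lemma \ref{meet}, the first time $\tau$ with $\theta^\tau\omega\in G$ and $\lambda_\tau\in J$ is almost surely finite. The law of $\lambda_k$ on $\{\tau=k\}$ has a Lebesgue density and is carried by $J$. By Step 3 it is absolutely continuous with respect to $\pi^{\theta^k\omega}$. Apply the previous case in the environment $\theta^k\omega$, and sum over $k$.

\medskip\noindent\emph{Step 6: the state given the observed past.}
Let $L\geq1$ be arbitrary, let $J$ be any open interval of length $1/(e^2L)$, and let $A\subset J$. Take $\Gamma\in\sigma(X,Y_{-k},\ldots,Y_{-1})$, and let $\Gamma_n$ be the same event shifted by $n\geq k$ steps. For fixed $\omega$, each branch of order $n$ is contained in $\Gamma_n$ or disjoint from it. By (\ref{cover}), (\ref{density}) and (\ref{branch}),
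$$Q^\omega(\Gamma_n,\lambda_n\in A,R_n^*\leq L)\leq e^4L\vert A\vert\sum_{\beta\in\mathcal B_n,\,\beta\subset\Gamma_n}\rho_\beta\bM(\beta)+o(1)\leq e^4L\vert A\vert Q^\omega(\Gamma_n)+o(1).$$
Integrating in $\omega$ and using stationarity gives $\P(\Gamma,\lambda_0\in A,R_0^*\leq L)\leq e^4L\vert A\vert\P(\Gamma)$. Thus, on $\{R_0^*\leq L\}$, the joint law of $(X,(Y_t)_{t<0})$ and $\lambda_0$ is bounded by a multiple of the product of the first law with Lebesgue measure. Let $L\to\infty$. $\square$

\subsection{Proof of Theorem \ref{main}}

Existence is in Proposition \ref{exist}. The first part follows from Proposition \ref{neg} and Lemma \ref{limits}.

For the second part, Proposition \ref{exist} provides a solution to which Proposition \ref{exact} applies. If $\widetilde\pi$ is another absolutely continuous solution, the stationary sequence $d_{TV}(\widetilde\pi^{\theta^n\omega},\pi^{\theta^n\omega})$ tends to $0$ by (\ref{conv2}), so $\widetilde\pi=\pi$. For fixed $\omega$, an invariant event of $(\theta^tX,\lambda_t,Y_t)_{t\geq0}$ is a tail event. Its conditional probability given $X$ is thus $0$ or $1$. This probability is $\theta$-invariant, hence constant, and the solution is ergodic.

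Finally, $\{n^{-1}\sum_{t<n}g_t\to\overline g\}$ is a tail event of $Q^\omega$-probability one. By (\ref{conv2}) it has probability one under $\bP_\nu^\omega$ for a Gaussian $\nu$. By Fubini's theorem, (\ref{lln}) holds for almost every $s$, and even almost surely. $\square$

\section{Examples}\label{S3}

\subsection{The Poisson GLARMA model}\label{secglarma}

Let $p(\cdot\vert s)$ be the Poisson law with mean $e^s$, and consider (\ref{glarma}). We write
$$\mu_t=e^{\lambda_t},\qquad\sigma_t=e^{\lambda_t/2},\qquad\varepsilon_t=(Y_t-\mu_t)/\sigma_t,$$
so that $\lambda_{t+1}=m(X_t)+b\varepsilon_t$.

\begin{theo}\label{thglarma}
Let $b>0$, $\E\vert m(X_0)\vert<\infty$ and $\Lambda=b\exp(\E m(X_0)/2)$. Suppose that $m$ is bounded, or that $\Lambda\notin(1,2)$. Then the model has an ergodic physical solution, whose exponent satisfies
$$\log(\Lambda/2)<\chi<\log\Lambda.$$
If $\chi\leq0$, in particular if $\Lambda\leq1$, it is the only solution and (\ref{lln}) holds for every $s$. If $\chi>0$, in particular if $\Lambda\geq2$, it is the only absolutely continuous solution and (\ref{conv2}) holds.
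\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item Suppose that $m(X_0)$ has a conditional density given $(X_t)_{t\geq1}$. For any fixed $\lambda_0$, the state $\lambda_1$ then has a conditional density given these variables. So, when $\chi>0$ as well, time averages of bounded functions of $(\lambda_t,Y_t,X_t)$ converge for \emph{every} starting value.
\item We do not treat $b<0$, and we do not decide whether singular solutions exist when $\chi>0$.
\end{enumerate}

The case $\chi=0$ is not covered by Theorem \ref{main} and needs the following result.

\begin{prop}\label{critical}
Let $b>0$ and let $m$ be bounded. An ergodic solution with $\chi\leq0$ is the only solution.
\end{prop}

\paragraph{Proof of Theorem \ref{thglarma}}
We have
$$D(s,y,x)=\tfrac b2(ye^{-s/2}+e^{s/2}),\qquad\vert\partial_s\log D\vert\leq\tfrac12,\qquad\partial_s\log p=y-e^s.$$
So {\bf A1} holds with $K=C(1+y)e^{\vert s\vert}$ for a large constant $C$. The residual $\varepsilon_t$ has conditional mean $0$ and variance $1$, which gives {\bf A2} with $V(s)=\vert s\vert$. Moreover
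$$\log K_t\leq C(1+\vert\lambda_t\vert+\vert\varepsilon_t\vert),\qquad\vert\lambda_t\vert\leq\vert m(X_{t-1})\vert+b\vert\varepsilon_{t-1}\vert.$$
Hence {\bf A3} holds, and every solution is regular. For $n\geq2$, a large value of $Y_{n-2}$ makes $\sigma_{n-1}$ as large as we like. The possible values of $\lambda_n$ then form the progression
\begin{equation}\label{lattice}
m(X_{n-1})-b\sigma_{n-1}+(b/\sigma_{n-1})\N,
\end{equation}
which meets any given open interval. This is {\bf A4} with $J_0=\R$.

Write $D_0=b\sigma_0\cdot(Y_0+\mu_0)/(2\mu_0)$. Under any solution, $\E\log(b\sigma_0)=\log\Lambda$. The second factor is at least $1/2$, is nondegenerate, and has conditional mean $1$. With Jensen's inequality, this gives the two strict bounds for the exponent of every ergodic solution. If some ergodic solution has exponent $0$, then $1<\Lambda<2$, so $m$ is bounded, and Proposition \ref{critical} and Lemma \ref{limits} apply. Otherwise Theorem \ref{main} applies. $\square$
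\bigskip

In the rest of this subsection, $\vert m\vert\leq m^*$, and $c,C$ are positive constants depending only on $b$ and $m^*$. Let $\mathcal C=[-m^*-2b,m^*+2b]$. By Chebyshev's inequality,
\begin{equation}\label{return}
\P(\lambda_{t+1}\in\mathcal C\vert\F_t)\geq3/4.
\end{equation}
The next lemma says that the chain can hit small targets, and that its derivative has heavy upper tails.

\begin{lem}\label{spike}
\begin{enumerate}
\item For each $\eta>0$ there is $c(\eta)>0$ such that $\bP_s^\omega(\vert\lambda_3-s'\vert\leq\eta)\geq c(\eta)$ for all $\omega$, $s\in\R$ and $s'\in\mathcal C$.
\item For all $v\geq1$, $\P(\sigma_{k+4}D_{k,k+4}\geq v\sigma_k\vert\F_k)\geq cv^{-1/2}$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{spike}}
Take $k=0$. With probability at least $3/4$, $\lambda_1\in\mathcal C$. The possible values of $\lambda_2$ then form a progression that starts below $C$, with a step between $c$ and $C$. For every large $u$, some value $Y_1\leq C\log u$ therefore gives $u\leq\sigma_2\leq Cu$. This value has probability at least $\exp(-C\log^2u)$.

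For the first claim, fix $u$ so large that (\ref{lattice}), with $n=3$, starts to the left of $\mathcal C$ and has a step less than $\eta$. The required value of $Y_2$ and the mean $\mu_2\geq u^2$ are bounded in terms of $u$. The probability of this value is thus bounded below.

For the second claim, continue with $Y_2=0$. This has probability at least $e^{-Cu^2}$ and gives $-Cu\leq\lambda_3\leq m^*-bu$. Next, $Y_3=1$ has probability at least $e^{-Cu}$ and gives $\lambda_4\geq ce^{bu/2}$. Since $D_i\geq b\sigma_i/2$, for large $u$ we obtain
$$\frac{\sigma_4D_{0,4}}{\sigma_0}\geq(b/2)^4e^{(\lambda_1+\lambda_2+\lambda_3+\lambda_4)/2}\geq\exp\left(ce^{bu/2}\right)$$
with probability at least $e^{-Cu^2}$. For large $v$, take $u$ of order $\log\log v$. The probability is then at least $\exp(-C(\log\log v)^2)\geq v^{-1/2}$. The remaining values of $v$ follow by monotonicity. $\square$

\paragraph{Proof of Proposition \ref{critical}}
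We work under the given solution. Put
$$W_k=\vert Y_k-\mu_k\vert+D_k,\qquad S_{j,n}=\sum_{k=j}^{n-1}W_kD_{j,k}.$$
Then $W_k\geq D_k\geq b\sigma_k/2$, $\E[W_k\vert\F_k]\leq(1+b)\sigma_k$ and $\sum_{k=j}^nD_{j,k}\leq1+S_{j,n}$. Call a time $j$ \emph{good} if $\lambda_{j-3},\ldots,\lambda_j\in\mathcal C$. For $A>0$, let $\Gamma_A$ be the event that infinitely many good times $j\leq0$ satisfy $S_{j,0}\leq A$. Step 1 shows that $\P(\Gamma_A)>0$ implies uniqueness. Steps 2 and 3 show that, for a suitable $A$, $\P(\Gamma_A)=0$ implies $\chi>0$.

\medskip\noindent\emph{Step 1: coupling.}
Suppose that $\P(\Gamma_A)>0$, and let $\widetilde\pi$ be any ergodic solution. Draw $\lambda'_{-N}$ from $\widetilde\pi^{\theta^{-N}X}$, independently of $(\lambda,Y)$ given $X$. Let $\Delta_t=\vert\lambda_t-\lambda'_t\vert$. For $t\geq-N$, generate $Y'_t$ with independent auxiliary randomness, as follows.
\begin{itemize}
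\item With probability $(\Delta_t\wedge1)/2$, draw $Y'_t$ from $p(\cdot\vert\lambda'_t)$ independently of $Y_t$.
\item Otherwise, draw $Y'_t$ from its conditional law given $Y_t$ in a maximal coupling of $p(\cdot\vert\lambda_t)$ and $p(\cdot\vert\lambda'_t)$. Then $Y'_t=Y_t$ with probability $1\wedge\left(p(Y_t\vert\lambda'_t)/p(Y_t\vert\lambda_t)\right)$.
\end{itemize}
Set $\lambda'_{t+1}=f(\lambda'_t,Y'_t,X_t)$. From time $-N$ on, $(Y',\lambda',X)$ has the law of the second solution. Conditionally on the entire path $(Y,\lambda,X)$, the process $\lambda'$ is a Markov chain. The next two paragraphs concern this conditional law.

Suppose that $\Delta_t(1+S_{t,0})\leq1/2$ at some time $t\leq0$. As long as the observations agree, $\Delta_{k+1}\leq D_k\Delta_ke^{\Delta_k/2}$. By induction, $\Delta_k\leq2\Delta_tD_{t,k}$ for $t\leq k\leq0$. Consequently
$$\sum_{k=t}^0\Delta_k\leq1,\qquad\sum_{k=t}^{-1}W_k\Delta_k\leq1,\qquad\sum_{k=t}^{-1}\mu_k\Delta_k^2\leq4/b^2.$$
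The inequality $e^h-1-h\leq h^2$ for $\vert h\vert\leq1$ gives
$$\log\frac{p(Y_k\vert\lambda'_k)}{p(Y_k\vert\lambda_k)}\geq-W_k\Delta_k-\mu_k\Delta_k^2.$$
Also $\prod_k(1-\Delta_k/2)\geq1/2$. Hence the observations agree on $[t,0)$ with probability at least $\frac12\exp(-1-4/b^2)$.

Let $j\in[-N+3,0]$ be good, with $S_{j,0}\leq A$. The variables $W_{j-3},W_{j-2},W_{j-1}$ are at most $C$. So there is $\eta=\eta(A)\in(0,1)$ with $\eta(1+S_{t,0})\leq1/2$ for $j-3\leq t\leq j$. While $\Delta_t>\eta$, the transition kernel of $\lambda'$ dominates $(\eta/2)P_{X_t}$. By Lemma \ref{spike}, whatever the value of $\lambda'_{j-3}$, we have $\Delta_t\leq\eta$ for some $t\in[j-3,j]$ with probability at least $(\eta/2)^3c(\eta)$. Together with the previous paragraph, this shows that $\sum_{k=j}^0\Delta_k\leq1$ with probability at least some constant $c_A>0$.

Fix $n$. For large $N$, such a time $j$ exists in $[-N+3,-n]$ with probability at least $\P(\Gamma_A)/2$. Unconditionally, therefore,
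$$\P\Big(\sum_{k=-n}^0\Delta_k\leq1\Big)\geq c_A\P(\Gamma_A)/2,$$
and the bound does not depend on $n$. Let $h(\omega,s)$ be bounded, measurable and $1$-Lipschitz in $s$. On this event, the averages of $h(\theta^kX,\lambda_k)$ and $h(\theta^kX,\lambda'_k)$ over $[-n,0)$ differ by at most $1/n$. By ergodicity, each average converges in probability to its mean, so the two means are equal. The two solutions coincide, and uniqueness follows from the ergodic decomposition.

\medskip\noindent\emph{Step 2: the derivative grows over each of a sequence of random blocks.}
Suppose that $\P(\Gamma_A)=0$. By the ergodic theorem, almost surely no good $j$ has $S_{j,\infty}\leq A$. Let $\xi_0,\xi_1,\ldots$ be independent and uniform on $(0,A)$, independent of the solution. Let $j_0$ be the first good nonnegative time. Given $j_i$, define $\zeta_i\geq j_i$ by
$$S_{j_i,\zeta_i}\leq\xi_i<S_{j_i,\zeta_i+1},$$
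and let $j_{i+1}$ be the first good time strictly after $\zeta_i$. We claim that
\begin{equation}\label{gain}
\log D_{j_i,j_{i+1}}\geq\log A-T_i,\qquad\mbox{where }T_i\geq0\mbox{ and }\E T_i\leq C_0,
\end{equation}
with a constant $C_0$ that does not depend on $A$ or $i$.

Write $j,\zeta,j'$ for $j_i,\zeta_i,j_{i+1}$. We condition on $\xi_0,\ldots,\xi_{i-1}$, so that $j$ is a stopping time. For $k\geq j$, put $z_k=\sigma_kD_{j,k}/A$. By Lemma \ref{spike},
$$\P(z_{k+4}\geq3/b\vert\F_k)\geq c(z_k\wedge1)^{1/2}.$$
On this event, $S_{j,k+5}\geq D_{j,k+5}\geq bAz_{k+4}/2>A$. At most five values of $k$ satisfy $S_{j,k}\leq A<S_{j,k+5}$. Therefore
\begin{equation}\label{green}
\E\sum_{k\geq j}(z_k\wedge1)^{1/2}\1_{\{S_{j,k}\leq A\}}\leq C.
\end{equation}
Since $D_k\geq b\sigma_k/2$ and $\lambda_{k+1}\geq-m^*-b\varepsilon_k^-$, the inequality in (\ref{gain}) holds with
$$T_i=\log^-z_\zeta+C\sum_{k=\zeta}^{j'-1}(1+\varepsilon_k^-).$$
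By (\ref{return}), $\E(j'-\zeta)\leq C$. Since $\E[\varepsilon_k^-\vert\F_k]\leq1$, the terms with $k>\zeta$ have a bounded total mean.

It remains to bound the mean of $\log^-z_\zeta+\varepsilon_\zeta^-$. Given the path of the solution, the probability that $\zeta=k$ is at most $(1\wedge(z_kW_k/\sigma_k))\1_{\{S_{j,k}\leq A\}}$. When $\varepsilon_k<0$, we have $W_k/\sigma_k\leq\vert\varepsilon_k\vert+b$. Hence
\begin{align*}
\E\left[(\log^-z_k+\varepsilon_k^-)\left(1\wedge(z_kW_k/\sigma_k)\right)\big\vert\F_k\right]&\leq(1+b)z_k\log^-z_k+1\wedge((1+b)z_k)\\
&\leq C(z_k\wedge1)^{1/2}.
\end{align*}
Summing over $k$ and using (\ref{green}) proves (\ref{gain}).

\medskip\noindent\emph{Step 3: the blocks have positive frequency.}
Take $A=\exp(C_0+1)$, and still suppose that $\P(\Gamma_A)=0$. For an integer $\ell$, let $\mathcal E_n$ be the event that some good $j\leq n-2\ell$ has $S_{j,n-\ell}\leq A$, or that $[n-\ell,n]$ contains no good time. These events form a stationary ergodic sequence. Since $\P(\Gamma_A)=0$ and (\ref{return}) holds, we can fix $\ell$ with $\P(\mathcal E_0)<1/2$.

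If $j_i+2\ell\leq n<j_{i+1}$, then $\mathcal E_n$ occurs: the first alternative holds when $n-\ell\leq\zeta_i$, and the second one otherwise. So $\mathcal E_n$ fails for at most $2\ell i$ values of $n$ in $[j_0,j_i)$. By the ergodic theorem, $\limsup_ij_i/i\leq4\ell$ almost surely.

By Fatou's lemma, $\liminf_ii^{-1}(T_0+\cdots+T_{i-1})\leq C_0$ with positive probability. On this event, (\ref{gain}) gives $\limsup_ii^{-1}\log D_{j_0,j_i}\geq1$. Since $j_i^{-1}\log D_{j_0,j_i}\to\chi$ almost surely, we conclude that $\chi\geq1/(4\ell)>0$.

Thus $\chi\leq0$ implies $\P(\Gamma_A)>0$, and Step 1 completes the proof. $\square$

\subsection{Threshold Poisson autoregression}

Let $Y_t$ be conditionally Poisson with mean $\mu_t$, where for some $r\in\N$,
$$\mu_{t+1}=\begin{cases}d_1(X_t)+a_1\mu_t+b_1Y_t&\mbox{if }Y_t\leq r,\\ d_2(X_t)+a_2\mu_t+b_2Y_t&\mbox{if }Y_t>r.\end{cases}$$
The coefficients $a_i,b_i$ are positive, and the functions $d_i$ take values in a compact subset of $(0,\infty)$. The ergodicity results of \citep{DDM,Wang,DNT} assume $a_1<1$ and $a_2+b_2<1$. The first condition is unnecessary.

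\begin{prop}\label{threshold}
If $a_2+b_2<1$, the conclusions of the first part of Theorem \ref{main} hold for $\lambda_t=\log\mu_t$, whatever the values of $a_1$ and $b_1$.
\end{prop}

\paragraph{Proof of Proposition \ref{threshold}}
In regime $i$, $D=a_ie^s/(a_ie^s+b_iy+d_i(x))$ and $\partial_s\log D=1-D$. So {\bf A1} holds with $K=C(1+y)e^{\vert s\vert}$. The function $s\mapsto e^sp(\{0,\ldots,r\}\vert s)$ is bounded. Hence $V(s)=e^s+s^-$ satisfies $P_xV\leq(a_2+b_2)V+C$, which is {\bf A2}. The means $\E\mu_t=\E Y_t$ are then bounded and $\mu_t$ is bounded away from zero, which gives {\bf A3}.

If $Y_0=y>r$ and $Y_1=\cdots=Y_{n-1}=r+1$, then $\mu_n=a_2^n\mu_0+a_2^{n-1}b_2y+c_n(\omega)$, with $0\leq c_n\leq C'$ for a constant $C'$. As $y$ varies, these values meet any given open subinterval of $(C'+1,\infty)$, for large $n$ and all $\mu_0$ in a given bounded set. This is {\bf A4}. Finally $D<1$ everywhere, so every exponent is negative. $\square$

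\subsection{A model with infinitely many solutions}\label{counter}

This example has no covariates. Let $E=\N\times\Z$ and $f(s,(k,i))=2s-i2^{-k}$. Given the state $s$, draw $k$ with probability $2^{-k-1}$. Then draw $i$ with probability proportional to $\exp(-f(s,(k,i))^2)$.

\begin{prop}\label{many}
This model satisfies {\bf A1-A4}, and every ergodic solution has exponent $\log2$. Besides its absolutely continuous solution, it has infinitely many purely atomic solutions.
\end{prop}

\paragraph{Proof of Proposition \ref{many}}
Given $s$ and $k$, the next state is a discrete Gaussian variable on the lattice $2s+2^{-k}\Z$, whose mesh is at most $1$. Its second moment is thus bounded by a universal constant, and $\vert\partial_s\log p\vert\leq4\vert f\vert+C$. Hence {\bf A1-A3} hold with $K=C(1+\vert f\vert)$ and $V(s)=s^2$, and all solutions are regular. Any open interval can be reached in one step by taking $k$ large, so {\bf A4} holds. Also $D=2$.

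Start from $1/q$, with $q$ odd. Then $\lambda_t$ is rational, with reduced denominator of the form $2^{n_t}q$, and $n_{t+1}\leq\max(n_t-1,k_t)$. The $k_t$ are independent, so
$$\P(n_t>n)\leq\sum_{j\geq0}\P(k_0>n+j)=2^{-n}.$$
Since $\E\lambda_t^2$ is bounded, the laws of $\lambda_t$ are tight for the discrete topology on this countable set of rationals. A limit point of their averages is an invariant law carried by that set. Different values of $q$ give disjoint sets, hence different solutions. $\square$

\end{document}
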